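\documentclass[11pt,letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SBM}{\mathrm{SBM}}

\title{A Short Proof of Community Recovery in the Presence of Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarychev, Makarychev and Vijayaraghavan (COLT 2016) proved that the communities of the Stochastic Block Model can be partially recovered in polynomial time after an adversary introduces both monotone and outlier errors. We give a short, elementary proof of their theorem, for any number of communities and with the same exponentially small failure probability. The proof yields explicit constants and needs no lower bound on the average degree.

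We simplify both main steps of the known argument. One change of variables in a Gaussian integral replaces the Grothendieck inequality, the Bernstein inequality and the union bound. The rounding is done by discarding triples of vertices that violate transitivity, and is analyzed by a single count. The only result we import is that semidefinite programs can be solved in polynomial time.
\end{abstract}

\section{Introduction}

The Stochastic Block Model (SBM) is a standard description of a network with hidden communities. Real networks follow it only approximately, so a recovery algorithm should keep working when the graph is perturbed. \citet{MMV} gave such an algorithm for sparse graphs with any number of communities. Its analysis rests on the Grothendieck inequality and on a geometric study of a greedy clustering procedure. In this paper, we show that the same guarantee can be obtained without either.

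We begin with the model and the recovery criterion, both taken from \citet{MMV}.

\begin{definition}[Stochastic Block Model]
Let $0\le b<a\le n$. A set $V$ of $N=nk$ vertices is divided into hidden clusters $V_1^*,\dots,V_k^*$ of size $n$, called the planted partition. In a graph $G_{sb}\sim\SBM(n,k,a,b)$, pairs of distinct vertices are joined independently, with probability $a/n$ inside a cluster and $b/n$ between clusters. We write
$$d=a+(k-1)b\qquad\text{and}\qquad m=Nd/2.$$
\end{definition}

\begin{definition}[Modeling errors]
An adversary who sees $G_{sb}$ and the planted partition turns $G_{sb}$ into the input graph $G=(V,E)$ by changes of two kinds.
\begin{enumerate}
\item \emph{Monotone errors} \citep{FK}: adding an edge inside a cluster, or deleting an edge between clusters. Their number is unlimited.
\item \emph{Outliers}: adding an edge between clusters, or deleting an edge inside a cluster. Their total number is at most $\eps m$.
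\end{enumerate}
\end{definition}

\begin{definition}[Partial recovery]
A partition of $V$ into sets $V_1,\dots,V_k$ of size exactly $n$ is \emph{$\delta$-close} to the planted partition if $\sum_i|V_i^*\cap V_{\sigma(i)}|\ge(1-\delta)N$ for some permutation $\sigma$.
\end{definition}

We prove the main theorem of \citet{MMV}, titled ``First Algorithm'' there, in the following form.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm, with input $G$ and $k$, that has the following guarantee. For every $\eta>0$, with probability at least $1-e^{-\eta m}$ over $G_{sb}$, and whatever the adversary does, the output is $\delta$-close to the planted partition, where
$$\delta=\frac{16\,d}{a-b}\Bigl(\eps+7\sqrt{\eta+1/d}\Bigr).$$
\end{theorem}

The original theorem assumes that $d$ exceeds a constant and makes two assertions. Both follow.
\begin{itemize}
\item For $\eta=4/d$, we get $\delta=O\bigl((\sqrt d+\eps d)/(a-b)\bigr)$ with probability at least $1-e^{-2N}$.
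\item For every $\eta>1/d$, we get $\delta=O\bigl((\eps+\sqrt\eta)\,d/(a-b)\bigr)$ with probability at least $1-e^{-\eta m}$.
\end{itemize}
\citet{MMV} also use the theorem as a black box in their boosting and Kullback--Leibler results. We do not revisit those reductions.

\paragraph{Related Work}
The simplest earlier proof that we know how to assemble from the literature has three steps. The first, due to \citet{GV}, controls the objective of a semidefinite program (SDP) on all feasible solutions at once. It passes to pairs of sign vectors by the Grothendieck inequality, applies the Bernstein inequality to each pair, and takes a union bound. The second is a short comparison of the SDP solution with the planted one. The third rounds the solution. It uses either greedy ball removal followed by a separate balancing argument \citep{MMV,FC18}, or an approximation algorithm for $k$-medians \citep{FC17}, whose output must then be balanced too. We keep the second step and replace the first and third.

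\subsection{Techniques}\label{sec:techniques}

A feasible SDP solution $X$, whatever its rank, is the covariance matrix of a Gaussian vector $x\in\R^N$ with $\E\|x\|_2^2=N$. Shifting a standard Gaussian measure by $x$ costs $\|x\|_2^2/2$ in relative entropy, which is $N/2$ on average. Therefore, one Gaussian integral controls all feasible solutions, and we bound this integral by the Markov inequality.

This shift is the PAC-Bayesian smoothing method of \citet{LS} and \citet{AC}. The closest use of it is by \citet{Oli}, who bounds the lower tail of random quadratic forms and, like us, exploits the fact that squares are bounded below; see also \citet{Zhi}. What we add is to draw the shift from the SDP solution, and to center the integrand so that the smoothing leaves no bias. As a result, we need no truncation and no separate estimate of the planted cut.

To round $X$, we call two vertices similar if their rows are close. Outside a small set of bad vertices, two vertices are similar exactly when they lie in the same cluster. So every triple that violates transitivity contains a bad vertex, and we can afford to discard all three. When no such triple is left, the clusters can be read off as equivalence classes. Discarding triples is the folklore $3$-approximation for Cluster Vertex Deletion \citep[see][]{YWC}. Comparing rows in $\ell_1$ follows \citet{FC18}, and padding the $k$ largest sets follows \citet{MMV}. We have not seen either the Gaussian shift or triple deletion used for this problem.

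\paragraph{Organization}
Section~\ref{sec:prior} surveys earlier results, and Section~\ref{sec:prelim} sets up the SDP. In Section~\ref{sec:structure}, we show that its solution is close to the planted one. In Section~\ref{sec:algorithm}, we round it and prove Theorem~\ref{thm:main}.

\section{Overview of Prior Work}\label{sec:prior}

\paragraph{Semidefinite Programs for Sparse Block Models}
\citet{GV} bounded the error of SDP relaxations on graphs of constant average degree, including the entrywise $\ell_1$ error for many communities. \citet{FC17} obtained an error that decays exponentially in the signal-to-noise ratio, also under monotone errors. Their analysis uses spectral bounds for a trimmed graph and order statistics in place of the Grothendieck inequality. Its failure probability is of order $1/N$, so it does not give Theorem~\ref{thm:main} even for $\eps=0$.

\paragraph{Adversarial Corruptions}
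\citet{DDNS} and \citet{MRW} achieve weak recovery down to the Kesten--Stigum threshold when a sufficiently small fraction of the edges is corrupted. For two communities, \citet{HHMRS} achieve nearly optimal accuracy in that setting. \citet{LM} obtain nearly minimax expected error for constant $k$ under vertex corruptions and monotone errors. These results are sharper than Theorem~\ref{thm:main} in their own regimes, and their proofs are much longer. Theorem~\ref{thm:main} differs in combining both kinds of errors, constants independent of $k$, and failure probability $e^{-\eta m}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify $V$ with $\{1,\dots,N\}$. We assume that $n,k\ge2$, since otherwise there is only one partition to output. Let $A$ be the adjacency matrix of $G_{sb}$ and let $p_{uv}=\E A_{uv}$. Then $\sum_{u<v}p_{uv}\le m$. Let $X^*_{uv}=1$ if $u$ and $v$ lie in the same planted cluster (including $u=v$), and $X^*_{uv}=0$ otherwise. Row $u$ of a matrix $X$ is denoted by $X_u$.

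Fix $\eta>0$ and put $s=\sqrt{\eta+1/d}$, so that
$$s^2m=\eta m+N/2.$$
If $s>1$, then $\delta>1$ and Theorem~\ref{thm:main} is trivial. So we assume that $s\le1$. In particular, $sm\ge s^2m\ge1$.

\subsection{SDP Relaxation}
We use the relaxation of \citet{MMV}, written in terms of the Gram matrix:
\begin{align*}
\max\quad&\sum_{\{u,v\}\in E}X_{uv}\\
\text{s.t.}\quad&X\succeq0,\qquad \sum_{u,v\in V}X_{uv}=nN,\\
&X_{uu}=1\ \text{ and }\ X_{uv}\ge0\qquad\text{for all }u,v\in V.
\end{align*}
Every feasible matrix has entries in $[0,1]$, and $X^*$ is feasible. The ellipsoid method finds, in deterministic polynomial time, a feasible $X$ whose value is within $1$ of the optimum \citep{GLS}.\footnote{The method applies when the feasible set contains a known ball of inverse polynomial radius in the affine space given by the equality constraints, and lies in a ball of polynomial radius. Here the Frobenius radii $1/N$ and $N$ work, around the matrix with unit diagonal and all other entries equal to $(n-1)/(N-1)$.} We call such an $X$ \emph{near-optimal}. It satisfies
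\begin{equation}\label{eq:opt}
\sum_{\{u,v\}\in E}(X^*_{uv}-X_{uv})\le1.
\end{equation}

\section{Structure of the SDP Solution}\label{sec:structure}

In this section, we bound the distance from the SDP solution to the planted one, measured by
$$\alpha(X)=\frac1{nN}\sum_{u\in V}\|X_u-X^*_u\|_1.$$

\begin{theorem}\label{thm:structure}
With probability at least $1-e^{-\eta m}$, whatever the adversary does, every near-optimal $X$ satisfies
$$\alpha(X)\le\frac{2d\,(\eps+7s)}{a-b}.$$
\end{theorem}

The randomness of the graph enters only through the following lemma.

\begin{lemma}\label{lem:deviation}
With probability at least $1-e^{-\eta m}$, every feasible $X$ satisfies
$$\sum_{u<v}(p_{uv}-A_{uv})(X^*_{uv}-X_{uv})\le6sm.$$
\end{lemma}

\begin{proof}
Let $\lambda=s/3$. For $h\in\R^N$, define
$$y_{uv}(h)=\frac{(h_u-h_v)^2}{2}+X^*_{uv}-2,\qquad
F(h)=\sum_{u<v}\Bigl(\lambda(p_{uv}-A_{uv})\,y_{uv}(h)-\lambda^2p_{uv}\,y_{uv}(h)^2\Bigr).$$
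Fix $h$ and a pair $u<v$, and put $z=\lambda y_{uv}(h)$. Since $z\ge-2\lambda\ge-1$, we have $e^{-z}\le1-z+z^2$. Hence
$$\E_A\,e^{-A_{uv}z}=1+p_{uv}(e^{-z}-1)\le e^{-p_{uv}z+p_{uv}z^2}.$$
The edges are independent, so $\E_A\,e^{F(h)}\le1$ for every $h$. Let $g$ be a standard Gaussian vector in $\R^N$. Then $\E_A\E_g\,e^{F(g)}\le1$. By the Markov inequality, with probability at least $1-e^{-\eta m}$ over $A$,
\begin{equation}\label{eq:event}
\E_g\,e^{F(g)}\le e^{\eta m}.
\end{equation}

Now fix any $A$ satisfying \eqref{eq:event}, and then any feasible $X$. For every $x\in\R^N$, the substitution $g\mapsto g+x$ in the Gaussian integral gives
$$\E_g\,e^{F(g)}=\E_g\exp\Bigl(F(g+x)-\langle g,x\rangle-\tfrac12\|x\|_2^2\Bigr).$$
Average this identity over $x\sim\mathcal N(0,X)$, independent of $g$, and apply the Jensen inequality. Since $\E\langle g,x\rangle=0$ and $\E\|x\|_2^2=\operatorname{tr}X=N$, the vector $h=g+x$ satisfies
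\begin{equation}\label{eq:jensen}
\E F(h)\le\eta m+N/2=s^2m.
\end{equation}

It remains to compute the left-hand side. For $u\ne v$, the difference $h_u-h_v$ is a centered Gaussian of variance $4-2X_{uv}$. So $(h_u-h_v)^2/2$ has mean $2-X_{uv}$ and variance $2(2-X_{uv})^2\le8$. Therefore,
$$\E\,y_{uv}(h)=X^*_{uv}-X_{uv}\qquad\text{and}\qquad\E\,y_{uv}(h)^2\le8+1=9.$$
Substituting into \eqref{eq:jensen} and using $\sum_{u<v}p_{uv}\le m$, we get
$$\lambda\sum_{u<v}(p_{uv}-A_{uv})(X^*_{uv}-X_{uv})\le s^2m+9\lambda^2m=2s^2m.$$
Dividing by $\lambda=s/3$ proves the lemma.
\end{proof}

The rest is the comparison argument of \citet{GV}, with the adversary treated as in \citet{MMV}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $D=X^*-X$ and $L=\sum_{u<v}|D_{uv}|$. The entries of $D$ lie in $[0,1]$ inside clusters and in $[-1,0]$ between clusters. The SDP constraints give $\sum_{u<v}D_{uv}=0$. So the pairs inside clusters contribute $L/2$ to this sum, and the other pairs contribute $-L/2$. Thus
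$$\sum_{u<v}p_{uv}D_{uv}=\frac{a-b}{2n}\,L.$$
A monotone error cannot decrease the sum of $D_{uv}$ over the edges of the graph, and an outlier decreases it by at most $1$. By \eqref{eq:opt},
$$\sum_{u<v}A_{uv}D_{uv}\le\eps m+\sum_{\{u,v\}\in E}D_{uv}\le\eps m+1\le(\eps+s)m.$$
On the event of Lemma~\ref{lem:deviation}, the last two displays give $(a-b)L/(2n)\le(\eps+7s)m$. The theorem follows, since $\alpha(X)=2L/(nN)$ and $m=Nd/2$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

In this section, we turn $X$ into $k$ clusters of size $n$. We call vertices $u$ and $v$ \emph{similar}, and write $u\sim v$, if $\|X_u-X_v\|_1<n$. This relation is reflexive and symmetric.

\medskip\hrule\smallskip
\noindent\textbf{Rounding Algorithm}

\noindent\textbf{Input:} an SDP solution $X$.

\noindent\textbf{Output:} a partition $V_1,\dots,V_k$ of $V$ into sets of size $n$.
\begin{enumerate}
\item While there are remaining vertices $u,v,w$ with $u\sim v$, $v\sim w$ and $u\not\sim w$, discard all three.
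\item Similarity is now an equivalence relation on the remaining vertices. Take its $k$ largest classes, adding empty ones if there are fewer than $k$. Trim each class that has more than $n$ vertices to size $n$. Call the resulting sets $U_1,\dots,U_k$.
\item Use all other vertices of $V$ to pad each $U_j$ arbitrarily to a set $V_j$ of size $n$.
\end{enumerate}
\hrule\medskip

\begin{theorem}\label{thm:rounding}
The output of the Rounding Algorithm is $8\alpha(X)$-close to the planted partition.
\end{theorem}

\begin{proof}
Call $u$ \emph{good} if $\|X_u-X_u^*\|_1<n/2$, and \emph{bad} otherwise. The number $B$ of bad vertices is at most $2\alpha(X)N$. Two rows of $X^*$ are equal if their vertices lie in the same cluster, and are at distance $2n$ otherwise. By the triangle inequality,
\begin{equation}\label{eq:good}
\text{two good vertices are similar if and only if they lie in the same planted cluster.}
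\end{equation}
So every discarded triple contains a bad vertex, and at most $2B$ good vertices are discarded. The set $W$ of good vertices that survive Step~1 has size at least $N-3B$.

By \eqref{eq:good}, each nonempty set $W\cap V_i^*$ lies in one equivalence class $K_i$, and these classes are distinct. There are at most $k$ of them, and Step~2 takes the $k$ largest classes. Hence
$$\sum_j|U_j|\ \ge\ \sum_i\min(|K_i|,n)\ \ge\ \sum_i|W\cap V_i^*|\ \ge\ N-3B.$$
Thus $\bigcup_jU_j$ contains at least $N-4B$ good vertices. By \eqref{eq:good} again, two of them lie in the same $U_j$ if and only if they lie in the same $V_i^*$. So one permutation of the indices classifies all of them correctly, and Step~3 does not move them. At most $4B\le8\alpha(X)N$ vertices are misclassified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a near-optimal $X$ and apply the Rounding Algorithm. Both steps are deterministic, take polynomial time, and use only $G$ and $k$. By Theorem~\ref{thm:rounding}, the output is $8\alpha(X)$-close to the planted partition. By Theorem~\ref{thm:structure}, with probability at least $1-e^{-\eta m}$,
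\[8\alpha(X)\le\frac{16\,d\,(\eps+7s)}{a-b}=\delta.\qedhere\]
\end{proof}

\end{document}
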